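\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\rb}{\overline{r}}
\newcommand{\ub}{\overline{u}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GCYB}{GCYB}
\DeclareMathOperator{\tOp}{t}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Series of type \((n,s)\) as dual bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

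\begin{document}
\maketitle

\begin{abstract}
Abedin, Maximov and Stolin parametrized the complements of the diagonal in
\(\fg(\!(x)\!)\times\fg[x]/x^n\fg[x]\) by series \(r\) of type \((n,s)\).
They showed that the conjugate series \(\rb\) describes the orthogonal complement, and that
the generalized classical Yang-Baxter expression of \(r\) is a Taylor series which measures
the failure of the complement to be a subalgebra.

We give a short and self-contained proof of this theorem.
A degree count shows that the coefficients of \(r\) are orthogonal to those of \(\rb\).
The Yang-Baxter identity, including the absence of poles, then follows from the
expansion of a single commutator.
\end{abstract}

\section{Introduction}
Fix a finite-dimensional simple Lie algebra \(\fg\) over an algebraically closed field \(F\) of
characteristic \(0\). We denote its Killing form by \(\kappa\), choose an orthonormal basis
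\(b_1,\dots,b_d\) and put \(\Omega\coloneqq\sum_i b_i\ot b_i\).
Fix also an integer \(n\ge0\) and arbitrary scalars \(\alpha_i\in F\), \(i\le n-2\), and set
\[
\alpha(x)\coloneqq x^{-n}+\sum_{i\le n-2}\alpha_i x^{-i-1}\in F(\!(x)\!),
\qquad
s(x)\coloneqq\frac{1}{x^n\alpha(x)}\in F[\![x]\!]^\times .
\]
The series \(\alpha\) determines an invariant form \(B\) on the Lie algebra
\(L(n,\alpha)=\fg(\!(x)\!)\times\fg[x]/x^n\fg[x]\), for which the diagonal copy \(\Delta\) of
\(\fg[\![x]\!]\) is Lagrangian. Up to one degenerate case, every topological Manin pair over
\(\fg[\![x]\!]\) is of this form \cite{MSZ,AMSZ}. The link between complements of \(\Delta\) and
Yang-Baxter equations was first found in two special situations.

\begin{example}
Subalgebras of \(\fg(\!(x)\!)\) complementary to \(\fg[\![x]\!]\) correspond to the solutions
\(\Omega/(x-y)+g(x,y)\), with \(g\) a Taylor series, of the generalized classical Yang-Baxter
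equation (GCYBE); see \cite{Skrypnyk} and \cite[Proposition 1.14]{A1}.
\end{example}

\begin{example}
Lagrangian subalgebras of \(L(n,\alpha)\) complementary to \(\Delta\) correspond to formal
classical \(r\)-matrices and to topological Lie bialgebra structures on \(\fg[\![x]\!]\);
see \cite{AMSZ}.
\end{example}

Abedin, Maximov and Stolin \cite{AMS} extended both examples to arbitrary complements.
With a \emph{series of type \((n,s)\)} and its conjugate,
\begin{equation}\label{eq:r}
r=\frac{s(x)y^n\Omega}{x-y}+g(x,y),\qquad
\rb=\frac{s(y)x^n\Omega}{x-y}-\tau(g(y,x)),\qquad g\in(\fg\ot\fg)[\![x,y]\!],
\end{equation}
where \(\tau\) swaps the two tensor factors, they associate the subspaces \(W(r)\) and \(W(\rb)\)
of \(L(n,\alpha)\) spanned by the coefficients of the monomials \(b_iy^k\).
All definitions are recalled in Sections \ref{sec:pair} and \ref{sec:series}.
Their main theorem reads as follows.

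\begin{maintheorem}[{\cite[Theorem A]{AMS}}]\label{thm:A}
For all \(n\) and \(\alpha\) as above:
\begin{enumerate}
\item The map \(r\mapsto W(r)\) is a bijection from the series of type \((n,s)\) to the
subspaces of \(L(n,\alpha)\) complementary to \(\Delta\);
\item \(W(r)^\perp=W(\rb)\) for each series \(r\) of type \((n,s)\);
\item For each such \(r\), there is a unique \(\psi\in(\fg\ot\fg\ot\fg)[\![x_1,x_2,x_3]\!]\) with
\[
B(v_1\ot v_2\ot v_3,\psi)=B(v_1,[v_2,v_3])
\quad\text{for all } v_1\in W(\rb),\ v_2,v_3\in W(r),
\]
and \(\GCYB(r)=\psi\).
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}[{\cite{AMS}}]\label{cor:B}
The subspace \(W(r)\) is Lagrangian if and only if \(r=\rb\), and it is a subalgebra if and only if
\(\GCYB(r)=0\).
\end{maincorollary}

These results are applied in \cite{AMS2} to construct solutions of the GCYBE, and the formalism is
carried over to non-associative algebras in \cite[Section 5]{A2}.

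The proof in \cite{AMS} has two laborious steps, and the purpose of this note is to remove both.
\begin{itemize}
\item For part 2, the Gram matrix of the coefficients of \(s(x)y^n\Omega/(x-y)\) is computed case by
case and matched with the Taylor coefficients of \((s(x)y^n-s(y)x^n)/(x-y)\).
We expand the singular part of \(\rb\) as it stands. It has no component in
\(\fg[x]/x^n\fg[x]\), and orthogonality becomes the fact that elements of
\(x^{-2}F[x^{-1}]\) have no residue.
\item For part 3, one first needs to know that \(\GCYB(r)\) has no poles. For this \cite{AMS} refers
to the method of \cite[Section 1]{A1}: one checks that the singular part solves the GCYBE
and cancels the poles of the mixed terms along the diagonals \(x_i=x_j\). Only then is
\(\GCYB(r)\) identified, by pairing it with test vectors.
We compute \(\GCYB(r)\) directly and obtain the closed formula \eqref{eq:closed}, from which both
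the regularity and the value can be read off.
\end{itemize}

Part 1, the duality in Lemma \ref{lem:dual}, the cancellation of \(g\) in Lemma \ref{lem:orth}
and the way of writing \(\GCYB(r)\) in coefficients are essentially as in \cite{AMS}; we reprove
them. Our calculation for part 3 is modelled on the classical one for the canonical element of a
finite-dimensional double. That calculation is due to Drinfeld \cite{Drinfeld} for Manin triples and
to Bangoura and Kosmann-Schwarzbach \cite{BKS} for isotropic complements; see also
\cite[Section 2.3]{AKS}. Here the isotropic complement is replaced by two mutually orthogonal ones.
Viewing an \(r\)-matrix as the kernel of a projection goes back to Semenov-Tian-Shansky
\cite{STS}; see \cite{Vicedo} for a case without skew-symmetry.
No result from these works is used in the proof.

\section{The Manin pair \((L(n,\alpha),\Delta)\)}\label{sec:pair}

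\begin{definition}
Let \(A\coloneqq F(\!(x)\!)\times F[x]/(x^n)\); for \(n=0\) the second factor is zero.
We write elements of \(A\) as \((f,[p])\) with \(p\in F[\![x]\!]\), and we embed \(F[\![x]\!]\) into
\(A\) by \(f\mapsto(f,[f])\). The functional
\(\tOp(f,[p])\coloneqq\res_0\{\alpha(f-p)\}\) does not depend on the choice of \(p\) and vanishes
on \(F[\![x]\!]\). Put
\[
L=L(n,\alpha)\coloneqq\fg\ot A,\qquad \Delta\coloneqq\fg\ot F[\![x]\!],\qquad
B(a\ot u,b\ot v)\coloneqq\kappa(a,b)\tOp(uv).
\]
\end{definition}

The form \(B\) is symmetric and \(B(\Delta,\Delta)=0\). Since \(\kappa\) is invariant,
\(B([u,v],w)\) changes sign when any two of its arguments are swapped.
The letters \(\lambda,\mu,\nu\) run over the set \(I\coloneqq\mathbb{Z}_{\ge0}\times\{1,\dots,d\}\), and
\[
e_{k,i}\coloneqq b_ix^k\in\Delta,\qquad (k,i)\in I,
\]
is the monomial topological basis of \(\Delta\).

\begin{lemma}\label{lem:coeff}
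Let \(v=(f,[p])\in L\). Then \(B(v,e_{k,i})\) is the coefficient of \(b_ix^{-k-1}\) in
\(\alpha(f-p)\), and \(B(v,x^N\Delta)=0\) for large \(N\). Moreover, \(v\in\Delta\) if and only if
\(B(v,e_\lambda)=0\) for all \(\lambda\).
\end{lemma}
\begin{proof}
For \(h\in\Delta\) we have \(B(v,h)=\res_0\kappa(\alpha(f-p),h)\), which gives the first two claims.
The series \(\alpha(f-p)\) has no pole exactly when \(f-p\in x^n\fg[\![x]\!]\), that is, when
\(v\in\Delta\).
\end{proof}

In particular, \(B(v,-)\) may be applied termwise to any series \(\sum_\lambda c_\lambda e_\lambda\),
and only finitely many terms contribute.

\begin{definition}
Let \(A_0\coloneqq F\) and \(A_m\coloneqq A_{m-1}(\!(x_m)\!)\times A_{m-1}[x_m]/(x_m^n)\), with
\(A_{m-1}[\![x_m]\!]\) embedded diagonally, and let \(L_m\coloneqq\fg^{\ot m}\ot A_m\).
The form \(B\) extends to \(L_m\): one multiplies in \(A_m\), applies \(\tOp\) in each variable
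and applies \(\kappa\) in each tensor factor.
\end{definition}

The \(j\)-th tensor factor always carries the variable \(x_j\). Thus a Taylor series
\(\psi\in\fg^{\ot3}[\![x_1,x_2,x_3]\!]\subset L_3\) has the form
\(\sum\psi_{\lambda\mu\nu}\,e_\lambda\ot e_\mu\ot e_\nu\), and
\begin{equation}\label{eq:pairing}
B(v_1\ot v_2\ot v_3,\psi)=\sum_{\lambda,\mu,\nu}\psi_{\lambda\mu\nu}\,
B(v_1,e_\lambda)B(v_2,e_\mu)B(v_3,e_\nu),\qquad v_1,v_2,v_3\in L .
\end{equation}

\section{Series of type \((n,s)\) and complements of \(\Delta\)}\label{sec:series}
We write \(x,y\) for \(x_1,x_2\). Since \(x\) is a unit in the first factor of \(A\) and nilpotent in
the second, \(x-y\) is invertible in \(A(\!(y)\!)\). The geometric series gives
\begin{equation}\label{eq:geom}
\frac{y^n}{x-y}=\Big(\sum_{k\ge n}x^{n-1-k}y^k,\ -\sum_{0\le k<n}[x]^{n-1-k}y^k\Big),
\qquad
\frac{x^n}{x-y}=\Big(\sum_{k\ge0}x^{n-1-k}y^k,\ 0\Big).
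\end{equation}
Both quotients lie in \(A[\![y]\!]\).

\begin{definition}
Every \(r\in(L\ot\fg)[\![y]\!]\) can be written uniquely as \(r=\sum_\lambda r_\lambda\ot e_\lambda\)
with \(r_\lambda\in L\), and we put \(W(r)\coloneqq\operatorname{span}_F\{r_\lambda\mid\lambda\in I\}\).
We say that \(r\) has \emph{type \((n,s)\)} if it has the form \eqref{eq:r}, with the quotients
given by \eqref{eq:geom}. In that case \(\rb\) is defined by \eqref{eq:r} as well, and
\[
\GCYB(r)\coloneqq[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},\rb^{23}]\in L_3 .
\]
Here \(r^{ij}\) is \(r(x_i,x_j)\) placed in the tensor factors \(i\) and \(j\) of
\(U(\fg)^{\ot3}\ot A_3\).
\end{definition}

\begin{remark}
The series \(s(y)x^n-s(x)y^n\) vanishes for \(x=y\), so it equals \((x-y)q\) for some
\(q\in F[\![x,y]\!]\). Hence \(s(y)x^n/(x-y)=s(x)y^n/(x-y)+q\) in \(A[\![y]\!]\), and \(\rb\) again
has type \((n,s)\). In \cite{AMS} this identity and the first formula in \eqref{eq:geom} serve as the
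definitions of the two quotients, so our series are the same as the ones used there.
\end{remark}

Let \(u_\lambda\) and \(\ub_\lambda\) be the coefficients of the singular parts:
\[
\frac{s(x)y^n\Omega}{x-y}=\sum_\lambda u_\lambda\ot e_\lambda,\qquad
\frac{s(y)x^n\Omega}{x-y}=\sum_\lambda \ub_\lambda\ot e_\lambda .
\]

\begin{lemma}\label{lem:dual}
A series \(r\in(L\ot\fg)[\![y]\!]\) has type \((n,s)\) if and only if
\(B(r_\lambda,e_\mu)=\delta_{\lambda\mu}\) for all \(\lambda,\mu\).
\end{lemma}
\begin{proof}
By \eqref{eq:geom} we can write \(u_{k,i}=(f,[p])\) with \(f-p=b_i\,s\,x^{n-1-k}\), that is,
\(\alpha(f-p)=b_ix^{-k-1}\). So \(B(u_\lambda,e_\mu)=\delta_{\lambda\mu}\) by Lemma \ref{lem:coeff}.
Now \(r\) has type \((n,s)\) exactly when \(r_\lambda-u_\lambda\in\Delta\) for all \(\lambda\).
By the same lemma, this means \(B(r_\lambda-u_\lambda,e_\mu)=0\) for all \(\lambda,\mu\).
\end{proof}

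Consequently, any series \(r\) of type \((n,s)\) reads off the coordinates on \(\Delta\):
\begin{equation}\label{eq:coord}
h=\sum_\lambda B(h,r_\lambda)\,e_\lambda\qquad\text{for all } h\in\Delta .
\end{equation}

\begin{lemma}\label{lem:orth}
Let \(r\) have type \((n,s)\). Then \(B(r_\lambda,\rb_\mu)=0\) for all \(\lambda,\mu\), and every
\(v\in L\) has the expansions
\begin{align}
v&=\sum_\mu B(v,e_\mu)\,\rb_\mu+\sum_\mu B(v,r_\mu)\,e_\mu,\label{eq:exp1}\\
v&=\sum_\lambda B(v,e_\lambda)\,r_\lambda+\sum_\lambda B(v,\rb_\lambda)\,e_\lambda,\label{eq:exp2}
\end{align}
in each of which the first sum is finite.
\end{lemma}
\begin{proof}
By \eqref{eq:geom}, \(\ub_\mu\) lies in \(x^{n-1}\fg[x^{-1}]\times\{0\}\), and the first component of
\(u_\lambda\) lies in \(s\,x^{-1}\fg[x^{-1}]\). Hence \(B(u_\lambda,\ub_\mu)\) is the residue of an
element of \(\alpha s\,x^{n-2}F[x^{-1}]=x^{-2}F[x^{-1}]\), so it is zero.

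Write \(g=\sum g_{\mu\lambda}\,e_\mu\ot e_\lambda\). Then
\(r_\lambda=u_\lambda+\sum_\nu g_{\nu\lambda}e_\nu\) and
\(\rb_\mu=\ub_\mu-\sum_\nu g_{\mu\nu}e_\nu\). Both singular parts have type \((n,s)\), so
Lemma \ref{lem:dual} and \(B(\Delta,\Delta)=0\) give
\[
B(r_\lambda,\rb_\mu)=B(u_\lambda,\ub_\mu)+g_{\mu\lambda}-g_{\mu\lambda}=0 .
\]

Finally, \(h\coloneqq v-\sum_\mu B(v,e_\mu)\rb_\mu\) is orthogonal to all \(e_\lambda\), so
\(h\in\Delta\). We have just seen that \(B(h,r_\mu)=B(v,r_\mu)\), so \eqref{eq:coord} gives
\eqref{eq:exp1}. The same argument with \(r\) and \(\rb\) interchanged gives \eqref{eq:exp2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
1. By Lemma \ref{lem:coeff}, the map \(v\mapsto(B(v,e_\mu))_\mu\) embeds \(L/\Delta\) into
\(\bigoplus_{\mu\in I}F\). By Lemma \ref{lem:dual}, it sends the \(u_\lambda\) to the standard basis,
and the series of type \((n,s)\) are precisely the lifts \((r_\lambda)\) of this basis of
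\(L/\Delta\) to \(L\). Every lift spans a complement of \(\Delta\), and every complement contains
exactly one lift, which spans it.

2. Lemma \ref{lem:orth} gives \(W(\rb)\subseteq W(r)^\perp\). If \(v\in W(r)^\perp\), the second
sum in \eqref{eq:exp1} vanishes, so \(v\in W(\rb)\).

3. The three summands of \(\GCYB(r)\) are
\begin{gather*}
[r^{12},r^{13}]=\sum_{\mu,\nu}[r_\mu,r_\nu]\ot e_\mu\ot e_\nu,\qquad
[r^{12},r^{23}]=\sum_{\lambda,\nu}r_\lambda\ot[e_\lambda,r_\nu]\ot e_\nu,\\
[r^{13},\rb^{23}]=\sum_{\lambda,\mu}r_\lambda\ot\rb_\mu\ot[e_\lambda,e_\mu].
\end{gather*}
They are power series in \(x_3\) whose coefficients converge \(x_2\)-adically.
Expand the commutator \([e_\lambda,r_\nu]\) by \eqref{eq:exp1} and use the skew-symmetry of
\(B([-,-],-)\). This gives
\[
[r^{12},r^{23}]
=-\sum_{\lambda,\mu,\nu}B([e_\lambda,e_\mu],r_\nu)\,r_\lambda\ot\rb_\mu\ot e_\nu
-\sum_{\lambda,\mu,\nu}B([r_\mu,r_\nu],e_\lambda)\,r_\lambda\ot e_\mu\ot e_\nu .
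\]
By Lemma \ref{lem:coeff}, the first sum has finitely many non-zero terms for each \(\nu\), and the
second has finitely many for each pair \((\mu,\nu)\). So both may be summed in any order.
Summing the first one over \(\nu\) by \eqref{eq:coord}, we see that it equals \([r^{13},\rb^{23}]\).
It therefore cancels in \(\GCYB(r)\), and \eqref{eq:exp2} with \(v=[r_\mu,r_\nu]\) yields
\begin{equation}\label{eq:closed}
\begin{aligned}
\GCYB(r)&=\sum_{\mu,\nu}\Big([r_\mu,r_\nu]-\sum_\lambda B([r_\mu,r_\nu],e_\lambda)\,r_\lambda\Big)
\ot e_\mu\ot e_\nu\\
&=\sum_{\lambda,\mu,\nu}B(\rb_\lambda,[r_\mu,r_\nu])\;e_\lambda\ot e_\mu\ot e_\nu .
\end{aligned}
\end{equation}
On the other hand, \eqref{eq:pairing} and Lemma \ref{lem:dual} give
\(B(\rb_\lambda\ot r_\mu\ot r_\nu,\psi)=\psi_{\lambda\mu\nu}\) for any Taylor series \(\psi\).
By trilinearity, the condition on \(\psi\) in the theorem is thus equivalent to
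\(\psi_{\lambda\mu\nu}=B(\rb_\lambda,[r_\mu,r_\nu])\) for all \(\lambda,\mu,\nu\).
Its unique solution is the series \eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
By parts 1 and 2, \(W(r)=W(r)^\perp\) if and only if \(r=\rb\).
The coefficient of \(e_\mu\ot e_\nu\) in \eqref{eq:closed} is the projection of \([r_\mu,r_\nu]\) to
\(\Delta\) along \(W(r)\). These projections all vanish if and only if \(W(r)\) is a subalgebra.
\end{proof}

\begin{example}
Take \(n=1\), \(\alpha=x^{-1}\) and \(r=y\Omega/(x-y)+c\,\Omega\) with \(c\in F\). Then
\(r_{0,i}=b_i(c,c-1)\) and \(r_{k,i}=b_i(x^{-k},0)\) for \(k\ge1\). Only the commutators
\([r_{0,i},r_{0,j}]\) can leave \(W(r)\). Since
\[
(c^2,(c-1)^2)=(2c-1)\,(c,c-1)+c(1-c)\,(1,1),
\]
formula \eqref{eq:closed} gives \(\GCYB(r)=c(1-c)[\Omega^{12},\Omega^{13}]\).
\end{example}

\begin{remark}
The proof uses neither the simplicity of \(\fg\) nor the assumptions on \(F\). It applies to any
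finite-dimensional Lie algebra with a non-degenerate invariant symmetric form \(\kappa\), over any
field. One takes a pair of dual bases \(\{b_i\}\), \(\{b^i\}\), puts \(\Omega=\sum_ib^i\ot b_i\), and
replaces \(b_i\) by \(b^i\) in the statement of Lemma \ref{lem:coeff} and in the proof of
Lemma \ref{lem:dual}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{A1} R. Abedin, \emph{Geometrization of solutions of the generalized classical Yang-Baxter
equation and a new proof of the Belavin-Drinfeld trichotomy}, arXiv:2107.10722.

\bibitem{A2} R. Abedin, \emph{Classification of \(D\)-bialgebra structures on power series algebras},
arXiv:2301.13022.

\bibitem{AMS} R. Abedin, S. Maximov and A. Stolin, \emph{Topological Manin pairs and \((n,s)\)-type
series}, Lett. Math. Phys. 113 (2023), Paper No. 57; arXiv:2211.08807.

\bibitem{AMS2} R. Abedin, S. Maximov and A. Stolin, \emph{Generalized classical Yang-Baxter equation
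and regular decompositions}, Lett. Math. Phys. 115 (2025), Paper No. 50; arXiv:2405.04440.

\bibitem{AMSZ} R. Abedin, S. Maximov, A. Stolin and E. Zelmanov, \emph{Topological Lie bialgebras,
Manin triples and their classification over \(\fg[\![x]\!]\)}, Comm. Math. Phys. 405 (2024).

\bibitem{AKS} A. Alekseev and Y. Kosmann-Schwarzbach, \emph{Manin pairs and moment maps},
J. Differential Geom. 56 (2000), 133--165; arXiv:math/9909176.

\bibitem{BKS} M. Bangoura and Y. Kosmann-Schwarzbach, \emph{The double of a Jacobian
quasi-bialgebra}, Lett. Math. Phys. 28 (1993), 13--29.

\bibitem{Drinfeld} V. Drinfeld, \emph{Quantum groups}, Proceedings of the International Congress of
Mathematicians (Berkeley, 1986), 798--820.

\bibitem{MSZ} F. Montaner, A. Stolin and E. Zelmanov, \emph{Classification of Lie bialgebras over
current algebras}, Selecta Math. 16 (2010), 935--962; arXiv:1001.4824.

\bibitem{STS} M. Semenov-Tian-Shansky, \emph{What is a classical \(r\)-matrix?},
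Funct. Anal. Appl. 17 (1983), 259--272.

\bibitem{Skrypnyk} T. Skrypnyk, \emph{Infinite-dimensional Lie algebras, classical \(r\)-matrices,
and Lax operators: two approaches}, J. Math. Phys. 54 (2013), 103507.

\bibitem{Vicedo} B. Vicedo, \emph{The classical \(R\)-matrix of AdS/CFT and its Lie dialgebra
structure}, arXiv:1003.1192.
\end{thebibliography}
\end{document}
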